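\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Det}{\mathsf{D}}
\newcommand{\Ran}{\mathsf{R}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\plin}{\phi_{\mathrm{lin}}}
\newcommand{\plog}{\phi_{\log}}
\newcommand{\pll}{\phi_{\log\log}}

\title[Sliding window algorithms with an arbitrary failure ratio]{Sliding window algorithms for regular languages with an arbitrary failure ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sliding window algorithm for a language decides after each input symbol whether the last $n$ symbols form a word of the language. It has failure ratio $\phi$ if on every stream it is reliable at all but a fraction $\phi$ of the time instants. Ganardi, Hucke and Lohrey classified the space complexity of regular languages for $\phi=0$ and for $\phi\to0$. We treat the whole range of $\phi$.

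Every regular language has a threshold $\plin$ such that below $\plin$ even randomized algorithms need linear space, above $\plin$ deterministic logarithmic space suffices, and above $2\plin$ randomized constant space suffices. The factor $2$ is optimal. For deterministic algorithms we obtain a quatrochotomy: for all but at most three values of $\phi$ the optimal space is constant, doubly logarithmic, logarithmic or linear. The doubly logarithmic case occurs, although it is absent for $\phi=0$ and for $\phi\to 0$.
\end{abstract}

\maketitle

\section{Introduction}

In the \emph{sliding window model} of Datar et al.~\cite{DGIM} an algorithm reads a stream from left to right and must report, at every time instant, some property of the $n$ most recent symbols. The aim is to use much less space than the window itself would occupy. In this paper the property is membership in a fixed regular language $L$.

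For algorithms that are always correct, the optimal space is constant, logarithmic or linear in $n$ \cite{GHL16}, and the three classes of languages are described in \cite{GHKLM}. Ganardi, Hucke and Lohrey \cite{GHL18} added randomization and introduced the \emph{failure ratio} $\phi$, the fraction of time instants at which the error probability may exceed $1/3$. Their three main theorems state that the optimal space is
\begin{enumerate}
\item[(i)] constant, doubly logarithmic, logarithmic or linear for randomized algorithms with $\phi=0$,
\item[(ii)] constant or linear for randomized algorithms with $\phi\to0$,
\item[(iii)] constant, logarithmic or linear for deterministic algorithms with $\phi\to0$.
\end{enumerate}
Here $\phi\to0$ means that the upper bounds hold for all $\phi>0$ and the lower bounds hold for sufficiently small $\phi$, depending on $L$. The later papers \cite{GHLS,GHLMS} treat $\phi=0$ and a different relaxation, property testing, which excuses errors on windows that are close to $L$.

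These results leave open what happens at a given failure ratio, say $\phi=1/10$. If $L$ needs linear space for small $\phi$, they do not exclude that the space decreases gradually through bounds such as $\sqrt n$ or $\log^2 n$ as $\phi$ grows. We show that it does not.

Theorem~\ref{thm:threshold} extends (ii) to all failure ratios. At a single threshold $\plin$ the space drops from linear to at most logarithmic. The threshold is the same for deterministic and randomized algorithms, and beyond $2\plin$ randomized algorithms need only constant space. The constant bound in (ii) is the case $\plin=0$. Theorem~\ref{thm:det} extends (iii) and determines the deterministic space complexity for all but at most three values of $\phi$. Theorem~\ref{thm:examples} shows that neither (ii) nor (iii) carries over unchanged. Randomized algorithms can need unbounded space on the whole interval $(\plin,2\plin)$, and deterministic algorithms can have doubly logarithmic complexity on an interval of failure ratios.

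The proofs in \cite{GHL18} derive lower bounds from patterns in automata, and the failure ratio that is ruled out depends on the size of the pattern. We argue differently: a small automaton for \emph{one} window size is turned into algorithms for all large window sizes in the same residue class. In the main construction the new algorithm keeps only block statistics of the stream. From these it builds a short random stream that is as hard as the statistics allow, and it imitates the given automaton on that stream.

Several ingredients have known relatives. Bounding the influence of a small memory by entropy is a method from repeated games \cite{NO}, and so is defeating an automaton by simulating it \cite{BP}. Constant-space probabilistic clocks are used in \cite{GHL18,GHLS}. Our pumping lemma is close to the analysis of walk lengths in \cite{AKNS}, and Lemma~\ref{lem:shift} builds a Rokhlin tower for a circle rotation. Our randomized lower bound is related to those for pseudo-deterministic counting \cite{BKKS,GGS}. It uses Brouwer's theorem, applied to a nearly continuous map in the manner of Klee \cite{Klee}, where \cite{GGS} uses the intermediate value theorem.

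\section{Preliminaries}

We write $[i,j]$ for the integers from $i$ to $j$, and $w[i,j]$ for the corresponding factor of a word $w$. Logarithms are binary. Two distributions are \emph{$\gamma$-close} if their total variation distance $\dTV$ is at most $\gamma$. We use entropy $H$, mutual information $I$, Fano's inequality, and Pinsker's inequality in the weak form $\dTV(P,Q)^2\le \mathrm{KL}(P\|Q)$; see \cite{CT}. As in \cite{GHLMS}, $f\in\Theta^\infty(g)$ means $f\in\Oh(g)$ and $f\notin o(g)$.

\subsection{Sliding window algorithms}

We use the model of \cite{GHL18}. Fix $L\subseteq\Sigma^*$ and a padding symbol $\square\in\Sigma$. The \emph{window} of size $n$ at instant $t\in[0,|w|]$ of a stream $w$ consists of the last $n$ symbols of $\square^n w[1,t]$. An algorithm for window size $n$ is a probabilistic finite automaton $R$ with arbitrary real probabilities. It \emph{fails} at instant $t$ if, after reading $w[1,t]$, it decides membership of the window in $L$ wrongly with probability greater than $1/3$. A deterministic finite automaton (DFA) thus fails exactly when it errs. The \emph{failure ratio} is
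\[
\fr(R,n)=\sup_{|w|\ge n}\frac{|\{t\in[0,|w|] : R\text{ fails at } t\}|}{|w|+1}.
\]
Let $\Ran_L(n,\phi)$ be the logarithm of the least number of states of a probabilistic automaton $R$ with $\fr(R,n)\le\phi$. Define $\Det_L(n,\phi)$ in the same way for DFAs. Both functions are non-increasing in $\phi$, and $\Ran_L(n,\phi)\le\Det_L(n,\phi)\le n\log|\Sigma|$. The model is non-uniform, and the constants in our bounds may depend on $L$ and $\phi$.

\subsection{Regular languages}

For a regular language $L$ we fix a finite monoid $M$, a morphism $h\colon\Sigma^*\to M$ and a set $F\subseteq M$ with $L=h^{-1}(F)$. We call $h(w)$ the \emph{image} of $w$. Choose $\omega\ge1$ such that the element $h(\square^\omega)$ and the set $h(\Sigma^\omega)$ are idempotent, the latter in the monoid of subsets of $M$. Then
\begin{equation}\label{eq:omega}
h(\Sigma^i)=h(\Sigma^j)\ \text{ and }\ h(\square^i)=h(\square^j)\qquad\text{if } i,j\ge\omega \text{ and } i\equiv j \pmod\omega .
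\end{equation}

\section{Main results}

For a regular language $L$ define
\begin{align*}
\plin&=\inf\{\phi\in[0,1]:\Ran_L(n,\phi)\in o(n)\},\\
\plog&=\inf\{\phi\in[0,1]:\Det_L(n,\phi)\in o(\log n)\},\\
\pll&=\inf\{\phi\in[0,1]:\Det_L(n,\phi)\in o(\log\log n)\}.
\end{align*}
Clearly $0\le\plin\le\plog\le\pll\le1$.

\begin{theorem}\label{thm:threshold}
Let $L$ be regular and $0\le\phi\le1$.
\begin{enumerate}
\item If $\phi<\plin$, then $\Ran_L(n,\phi)\in\Omega(n)$ along an infinite arithmetic progression of window sizes.
\item If $\phi>\plin$, then $\Det_L(n,\phi)\in\Oh(\log n)$.
\item If $\phi>2\plin$, then $\Ran_L(n,\phi)\in\Oh(1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:det}
Let $L$ be regular and $0\le\phi\le1$. Then
\[
\Det_L(n,\phi)\in
\begin{cases}
\Theta^\infty(n) & \text{if } \phi<\plin,\\
\Theta^\infty(\log n) & \text{if } \plin<\phi<\plog,\\
\Theta^\infty(\log\log n) & \text{if } \plog<\phi<\pll,\\
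\Oh(1) & \text{if } \phi>\pll .
\end{cases}
\]
\end{theorem}

In these terms, Theorems 4.2 and 4.3 of \cite{GHL18} describe when the thresholds vanish. We have $\plin=0$ if and only if $L$ is a Boolean combination of regular left ideals, regular prefix-free languages and regular length languages. The thresholds $\plog$ and $\pll$ vanish together, on a strictly smaller class. Hence the linear, logarithmic and constant cases of Theorem~\ref{thm:det} all occur. The next theorem supplies the remaining case and shows that the factor $2$ in Theorem~\ref{thm:threshold} cannot be lowered.

\begin{theorem}\label{thm:examples}\leavevmode
\begin{enumerate}
\item Let $L_1=01\{0,1\}^*0\cup 11\{0,1\}^*1$ and $\square=0$. For $36/37<\phi<1$ we have $\Det_{L_1}(n,\phi)\in\Theta^\infty(\log\log n)$.
\item Let $L_2=1\{0,1\}^*\#^+$ and $\square=\#$. Then $\plin=1/4$, and for all $\phi<1/2$ we have $\Ran_{L_2}(n,\phi)\in\Omega(\log\log n)$.
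\end{enumerate}
\end{theorem}

Two questions remain open. For $\plin<\phi\le2\plin$ we know that the randomized complexity is at most logarithmic and can be unbounded, but we do not determine which growth rates occur. Moreover, at a threshold itself our theorems give only the bounds that follow by monotonicity.

\section{Upper bounds}

Throughout this section $L$ is a fixed regular language.

\subsection{From sublinear to logarithmic and constant space}

\begin{proposition}\label{prop:sim}
For every $\eta>0$ there are $\delta>0$ and $n_1$ with the following property. If $\Ran_L(n_0,\phi)\le\delta n_0$ for some $n_0\ge n_1$ and $\phi\in[0,1]$, then for $n\equiv n_0\pmod\omega$ we have
\[
\Det_L(n,\phi+\eta)\in\Oh(\log n)\qquad\text{and}\qquad\Ran_L(n,2\phi+\eta)\in\Oh(1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If $\phi'>\plin$, then $\Ran_L(n,\phi')\in o(n)$. So for every $\eta>0$ the proposition applies to $\phi'$ in each residue class modulo $\omega$. Taking $\phi'$ close to $\plin$ and $\eta$ small gives (2) and (3). For (1) choose $\eta$ with $\phi+\eta<\plin$. If every residue class contained some $n_0\ge n_1$ with $\Ran_L(n_0,\phi)\le\delta n_0$, then $\Ran_L(n,\phi+\eta)$ would be in $\Oh(\log n)$, contrary to the definition of $\plin$.
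\end{proof}

We now prove Proposition~\ref{prop:sim}. We may assume $\eta\le1/4$, and it suffices to reach the failure ratios $\phi+\Oh(\eta)$ and $2\phi+\Oh(\eta)$, where the implied constants are absolute. Put $T=\lceil1/\eta\rceil$ and $\gamma=\eta/T$, and let $\ell\ge2\omega/\gamma$ be a multiple of $\omega$. A \emph{table} is a function $\Sigma^{\le\ell}\to\{0,1\}$, and $\G$ is the set of tables. Let
\[
b=\lceil|\G|/\gamma\rceil,\qquad d=\lceil\gamma^{-2}\log(|\G|^T|\Sigma|^\ell)\rceil,\qquad \Lambda=\ell b^d .
\]
The number $\delta$ is chosen in Lemma~\ref{lem:entropy}. Write $n_0=N\ell+\ell_0$ with $\omega\le\ell_0<\omega+\ell$, and take $n_1$ so large that $N\ge1/\gamma$. Fix an automaton $R$ with at most $2^{\delta n_0}$ states and $\fr(R,n_0)\le\phi$. All these objects are constants. The window size $n\equiv n_0\pmod\omega$ is large in comparison, and we extend the input arbitrarily to an infinite stream.

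\subsubsection{Epochs and profiles}

The algorithms work in \emph{epochs} of about $Tn$ symbols. We describe the first epoch. It is cut into \emph{rows} $1,\dots,T$. Row $k$ consists of \emph{cells} $(k,1),\dots,(k,N)$ followed by a \emph{tail}, whose length is the number in $[\omega,\omega+\Lambda-1]$ that is congruent to $n$ modulo $\Lambda$. A cell is a nonempty sequence of \emph{groups} of length $\Lambda$. A group consists of $b^d$ \emph{blocks} of length $\ell$, numbered by an \emph{index} $\rho\in[0,b^d-1]$.

The layout is \emph{regular} if each cell $(k,j)$ begins and ends within $\gamma n/N$ of the instants $(k-1)n+(j-1)n/N$ and $(k-1)n+jn/N$, respectively. The initial window $\square^n$ is row $0$. We cut it into a tail and $N$ cells whose lengths differ by at most $\Lambda$, which is regular for large $n$.

Consider a cell $uBv$ with a block $B=B_1B_2B_3$, where $|B_1|=|B_3|=\omega$. By \eqref{eq:omega} there are $c,c'\in\Sigma^\omega$ with $h(c)=h(uB_1)$ and $h(c')=h(B_3v)$. We take the lexicographically first ones and call $y=cB_2c'\in\Sigma^\ell$ the \emph{summary} of $B$. In row $0$ we use $\square^\ell$ as the summary instead. In both cases, for $i\in[\omega,\ell-\omega]$,
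\begin{equation}\label{eq:summary}
h(y[1,i])=h(uB[1,i])\qquad\text{and}\qquad h(y[i+1,\ell])=h(B[i+1,\ell]v).
\end{equation}
In particular, $y$ has the same image as the cell. The prefix $y[1,i]$ is known as soon as $B[1,i]$ has been read.

The \emph{profile} $\sigma_{k,j}$ is the distribution of the pair (index, summary) for a uniformly random block of cell $(k,j)$. At the end of the cell the algorithm will know an \emph{estimate} $\tilde\sigma_{k,j}$. This is a distribution whose support lies in that of $\sigma_{k,j}$ and under which the index is uniform. We put $\tilde\sigma_{0,j}=\sigma_{0,j}$. The epoch is \emph{good} if its layout is regular and every estimate is $\gamma$-close to its profile.

Let $m_{k,j}$ be the image of the factor strictly between the cells $(k-1,j)$ and $(k,j)$. For a table $g$ and $x,y\in\Sigma^\ell$, let $\loss_{k,j}(g,x,y)$ be $1/\ell$ times the number of $i\in[\omega,\ell-\omega]$ for which $g(y[1,i])$ differs from the truth value of
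\begin{equation}\label{eq:truth}
h(x[i+1,\ell])\,m_{k,j}\,h(y[1,i])\in F .
\end{equation}

\subsubsection{The strategy}

Before cell $(k,j)$ begins, the algorithm chooses a table $g_{k,j}(\rho)$ for every index $\rho$. At offset $i\in[\omega,\ell-\omega]$ of a block with index $\rho$ and summary $y$ it outputs $g_{k,j}(\rho)(y[1,i])$. At all other instants it outputs $0$. We write $\bar g_{k,j}(\rho)=(g_{1,j}(\rho),\dots,g_{k,j}(\rho))$.

To choose the tables, the algorithm computes the distribution of a random \emph{virtual stream} for window size $n_0$. Row $k$ of this stream is $Y_{k,1}\cdots Y_{k,N}z_k$. Here the $Y_{k,j}\in\Sigma^\ell$ are random, and $z_k\in\Sigma^{\ell_0}$ is a fixed word with the image of the real tail, which exists by \eqref{eq:omega}. Row $0$ is the initial window $\square^{n_0}$. The cells are treated in order, each in three steps.
\begin{enumerate}
\item[(a)] Let $V$ be the virtual stream so far, and let $\tau_{k,j}$ be a fresh uniform number in $(1/3,2/3)$. Define a random table by $G_{k,j}(z)=1$ if and only if $R$ accepts $Vz$ with probability greater than $\tau_{k,j}$. Let $\nu_{k,j}(\cdot\mid\bar g)$ be the distribution of $G_{k,j}$ given $(G_{1,j},\dots,G_{k-1,j})=\bar g$.
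\item[(b)] Choose the tables $g_{k,j}(\rho)$ such that, for $(\rho,x)\sim\tilde\sigma_{k-1,j}$, the triple $(\bar g_{k-1,j}(\rho),x,g_{k,j}(\rho))$ is $2\gamma$-close to $(\bar g_{k-1,j}(\rho),x,G)$, where $G$ is drawn from $\nu_{k,j}(\cdot\mid\bar g_{k-1,j}(\rho))$.
\item[(c)] Read the cell. Among all distributions of triples $(\rho,x,y)$ with $(\rho,x)\sim\tilde\sigma_{k-1,j}$ and $(\rho,y)\sim\tilde\sigma_{k,j}$, choose one, $\kappa_{k,j}$, that maximizes the expectation of $\loss_{k,j}(g_{k,j}(\rho),x,y)$. Call this maximum $\lambda_{k,j}$. Let $K_{k,j}(y\mid x,\bar g)$ be the probability of $y$ under $\kappa_{k,j}$, given $x$ and $\bar g_{k,j}(\rho)=\bar g$. The word $Y_{k,j}$ is drawn from $K_{k,j}(\cdot\mid Y_{k-1,j},G_{1,j},\dots,G_{k,j})$.
\end{enumerate}
Distributions conditioned on null events are arbitrary, except that $K_{k,j}$ must always produce a word with the image of cell $(k,j)$. So in every outcome the virtual cells and tails have the same images as the real ones.

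The algorithm never samples the virtual stream and only uses its distribution. We fix all choices canonically, so that the tables of a cell are a function of the earlier estimates and the images of the earlier tails. In Lemmas~\ref{lem:digit}--\ref{lem:good} the real stream, the layout and the estimates are fixed.

\begin{lemma}\label{lem:digit}
The choice in step (b) is possible.
\end{lemma}

\begin{proof}
Let $Z=(\bar g_{k-1,j}(\rho),x)$. The digits $\rho_1,\dots,\rho_d$ of $\rho$ in base $b$ are independent and uniform, so $\sum_iI(\rho_i;Z)\le I(\rho;Z)\le H(Z)\le\gamma^2d$. By Pinsker's inequality there is an $i$ such that $(Z,\rho_i)$ is $\gamma$-close to $(Z,U)$, where $U$ is an independent uniform digit. Since $b\ge|\G|/\gamma$, there is for every $\bar g$ a map $\psi_{\bar g}\colon[0,b-1]\to\G$ such that $\psi_{\bar g}(U)$ is $\gamma$-close to $\nu_{k,j}(\cdot\mid\bar g)$. Put $g_{k,j}(\rho)=\psi_{\bar g}(\rho_i)$ with $\bar g=\bar g_{k-1,j}(\rho)$.
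\end{proof}

Let $G_j=(G_{1,j},\dots,G_{T,j})$ and $Y_j=(Y_{1,j},\dots,Y_{T,j})$, and let $P_j$ be the distribution of $(G_j,Y_j)$. For $g\in\G^T$ and $y\in(\Sigma^\ell)^T$ put $y_0=\square^\ell$ and
\[
K_j(y\mid g)=\prod_{k=1}^TK_{k,j}(y_k\mid y_{k-1},g_1,\dots,g_k),\qquad Q_j(g,y)=\Pr[G_j=g]\cdot K_j(y\mid g).
\]
The distribution $Q_j$ arises by drawing alternately from $\nu_{k,j}$ and $K_{k,j}$. It describes an automaton whose next table depends on its earlier tables in column $j$ but not on the earlier words. The next lemma says that $R$ behaves almost like this.

\begin{lemma}\label{lem:entropy}
For a suitable $\delta>0$, depending only on $L$ and $\eta$, we have $\sum_{j=1}^N\dTV(P_j,Q_j)\le\gamma N$.
\end{lemma}

\begin{proof}
Let $\tau$ and $Y$ be the families of all $\tau_{k,j}$ and all $Y_{k,j}$. Given $\tau$, each table $G_{k,j}$ is a function of the words drawn before it. Hence the conditional probability of $Y$ given $\tau$ equals $\prod_jK_j(Y_j\mid G_j)$, and
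\begin{equation}\label{eq:ent1}
H(Y\mid\tau)=\sum_j\E[-\log K_j(Y_j\mid G_j)]=\sum_j\bigl(H(Y_j\mid G_j)+\mathrm{KL}(P_j\|Q_j)\bigr).
\end{equation}

Given $\tau$ and $Y$, let $W_k$ consist of $r$ independent samples of the state of $R$ after the virtual rows $1,\dots,k-1$, and let $W=(W_1,\dots,W_T)$. We predict $G_{k,j}(z)$ as follows. Average, over the $r$ states in $W_k$, the probability that $R$ accepts $Y_{k,1}\cdots Y_{k,j-1}z$ from that state, and compare this average with $\tau_{k,j}$.

Given the virtual stream $V$ before cell $(k,j)$, the average is an unbiased estimator of the acceptance probability of $Vz$, with standard deviation at most $1/(2\sqrt r)$. The number $\tau_{k,j}$ is independent of $(V,W_k)$ and has density $3$. So the prediction is wrong with probability at most $3/(2\sqrt r)$. Thus $G_j$ can be computed from $\tau,W,Y_1,\dots,Y_{j-1}$ with error probability at most $3T|\Sigma^{\le\ell}|/(2\sqrt r)$. By Fano's inequality we can fix $r$, depending only on $L$ and $\eta$, such that
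\[
H(G_j\mid\tau,W,Y_1,\dots,Y_{j-1})\le\gamma^2/2\qquad\text{for all } j .
\]
Put $\delta=\gamma^2/(4Tr\ell)$. As $n_0\le2N\ell$, we get $H(W)\le Tr\delta n_0\le\gamma^2N/2$. We now apply the chain rule column by column:
\begin{align*}
H(Y\mid\tau)&\le H(W)+\sum_jH(Y_j\mid\tau,W,Y_1,\dots,Y_{j-1})\\
&\le H(W)+\sum_j\bigl(H(G_j\mid\tau,W,Y_1,\dots,Y_{j-1})+H(Y_j\mid G_j)\bigr)\\
&\le\gamma^2N+\sum_jH(Y_j\mid G_j).
\end{align*}
Comparison with \eqref{eq:ent1} gives $\sum_j\mathrm{KL}(P_j\|Q_j)\le\gamma^2N$. The lemma follows from the inequalities of Pinsker and Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:good}
Suppose that the epoch is good and has length at least $t\ge n$. Then at most $(\phi+\Oh(\eta))t$ outputs up to instant $t$ are wrong.
\end{lemma}

\begin{proof}
\emph{Step 1: cell $(k,j)$ contains at most $(\lambda_{k,j}+\Oh(\gamma))n/N$ errors.}
The distance between the beginnings of the cells $(k-1,j)$ and $(k,j)$ is congruent to $n$ modulo $\Lambda$. Hence the shift by $n$ positions aligns their groups. By regularity it matches at least a fraction $1-4\gamma$ of the groups in each of the two cells.

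Take a matched block of $(k,j)$ with index $\rho$ and summary $y$, and let $x$ be the summary of its partner in $(k-1,j)$. By \eqref{eq:summary}, the window ending at offset $i\in[\omega,\ell-\omega]$ lies in $L$ if and only if \eqref{eq:truth} holds. So the block contains at most $\ell\cdot\loss_{k,j}(g_{k,j}(\rho),x,y)+2\omega$ errors.

For a uniformly random matched block, $\rho$ is uniform, $(\rho,x)$ is $5\gamma$-close to $\tilde\sigma_{k-1,j}$, and $(\rho,y)$ is $5\gamma$-close to $\tilde\sigma_{k,j}$. Adjusting $x$ and $y$ by optimal couplings for each $\rho$, we see that $(\rho,x,y)$ is $10\gamma$-close to one of the distributions allowed in step (c). Its expected loss is therefore at most $\lambda_{k,j}+10\gamma$. Since $2\omega\le\gamma\ell$ and the cell has length at most $(1+2\gamma)n/N$, the claim follows.

\smallskip\noindent
\emph{Step 2: comparison with the virtual stream.}
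We claim that the triple $(\bar g_{k,j}(\rho),x,y)$ under $\kappa_{k,j}$ is $2k\gamma$-close to the triple $((g_1,\dots,g_k),y_{k-1},y_k)$ under $Q_j$. Indeed, the pair $(\bar g_{k-1,j}(\rho),x)$ under $\tilde\sigma_{k-1,j}$ is $2(k-1)\gamma$-close to its counterpart under $Q_j$. This is trivial for $k=1$, and otherwise it holds by induction, because $\tilde\sigma_{k-1,j}$ is a marginal of $\kappa_{k-1,j}$. Appending the next table adds at most $2\gamma$ to the distance, by step (b). The last word is drawn from $K_{k,j}$ on both sides. This proves the claim, and hence
\begin{equation}\label{eq:compare}
\lambda_{k,j}\le\E[\loss_{k,j}(G_{k,j},Y_{k-1,j},Y_{k,j})]+2T\gamma+\dTV(P_j,Q_j).
\end{equation}

\smallskip\noindent
\emph{Step 3: the guarantee for $R$.}
Let $c=\min(TN,\lceil tN/n\rceil+1)$, so $c\ge N$. By regularity, the instants $1,\dots,t$ lie in tails or in the first $c$ cells. The first $c$ virtual cells lie in the prefix of length $\lfloor cn_0/N\rfloor\ge n_0$ of the virtual stream.

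In every outcome, \eqref{eq:truth} with $x=Y_{k-1,j}$ and $y=Y_{k,j}$ is the correct answer for a window of size $n_0$ of the virtual stream. If $G_{k,j}$ gives the wrong answer, then $R$ fails at that instant, because $1/3<\tau_{k,j}<2/3$. Therefore, in every outcome, the losses of the first $c$ virtual cells sum to at most
\[
\phi\,(cn_0/N+1)/\ell\le(\phi+\Oh(\gamma))c .
\]
By \eqref{eq:compare} and Lemma~\ref{lem:entropy}, the numbers $\lambda_{k,j}$ of these cells sum to at most
\[
(\phi+\Oh(\gamma))c+2T\gamma c+T\gamma N\le(\phi+\Oh(\eta))c .
\]
Step 1 finishes the proof, since $cn/N\le(1+2\gamma)t$ and the tails have constant total length.
\end{proof}

When an epoch ends, the algorithm starts afresh and treats the rest of the input as a new stream. This can spoil only the first $n$ outputs of the new epoch.

\subsubsection{The deterministic algorithm}

We give every row the layout of row $0$ and use the exact profiles as estimates. Then every epoch is good and has length $Tn$.

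To compute the profile of the current cell, the algorithm counts its completed blocks according to four data: the index, the word $c$, the word $B_2$, and the image of the factor from the beginning of $B_3$ to the current position. On each input symbol the last component is multiplied by the image of that symbol, and counters are merged accordingly. The algorithm also stores the position in the epoch, the current block, the image of the current cell or tail so far, and the earlier profiles and tail images. These are constantly many numbers of $\Oh(\log n)$ bits.

By Lemma~\ref{lem:good}, a stream of length $t\ge n$ causes at most $(\phi+\Oh(\eta))t+n\lfloor t/(Tn)\rfloor$ errors. So the failure ratio is $\phi+\Oh(\eta)$.

\subsubsection{The randomized algorithm}

Let $S$ be a large constant. The algorithm marks each group independently with probability $S\Lambda N/n$, and it ends a cell with the $S$-th marked group. It stores the marked groups and the images of the gaps between them. At the end of the cell these determine the summaries of all marked blocks, and their empirical distribution is the estimate. The position in the epoch is now given by $(k,j)$ and the offset in the current group or tail. Since there are only constantly many possible estimates, the space is constant.

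The cell lengths are independent, with mean $n/N$ and standard deviation at most $n/(N\sqrt S)$. Given the layout, the marked groups of a cell are its last group and a uniformly random set of $S-1$ other groups. So every probability in the estimate has bias and variance $\Oh(1/S)$. By Chebyshev's inequality and a union bound we can fix $S$ such that, for large $n$ and on every stream, an epoch is good with probability at least $1-\gamma^2$. The second moment of its length is at most $(2Tn)^2$.

Consider the first $t\ge n$ symbols, and let $Z$ be the number of epochs that have begun. A good epoch has length at least $(T-1)n$, so at most $a=\lfloor t/((T-1)n)\rfloor$ good epochs are complete. Hence $\E Z\le(a+1)/(1-\gamma^2)$. By Lemma~\ref{lem:good} the number of errors is at most
\[
(\phi+\Oh(\eta))t+n(Z-1)+(\text{total length of the bad epochs that have begun}).
\]
The second term has expectation $\Oh(\eta)t$. By Cauchy--Schwarz each epoch, conditioned on the past, contributes at most $2Tn\gamma=2\eta n$ in expectation to the third term. So that term also has expectation $\Oh(\eta)t$.

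Thus the error probabilities at the instants $0,\dots,t$ sum to at most $(\phi+\Oh(\eta))t$. At most $(2\phi+\Oh(\eta))t$ of them exceed $1/2-\eta$. A majority vote over constantly many independent copies reduces all others to at most $1/3$. This proves Proposition~\ref{prop:sim}. \qed

\subsection{Deterministic algorithms with few states}

For Theorem~\ref{thm:det} we need two lemmas. The first says that a small DFA cannot tell apart large window sizes that are congruent modulo a suitable number.

\begin{lemma}\label{lem:pump}
For every $\eta>0$ there is an integer $c\ge1$ with the following property. If $A$ is a DFA with at most $s$ states, $s\ge2$, $n\ge n_0\ge s^c$ and $n\equiv n_0\pmod{(s^c)!}$, then $\fr(A,n)\le\fr(A,n_0)+\eta$.
\end{lemma}

\begin{proof}
Assume $\eta\le1$. Let $\phi=\fr(A,n_0)$, $T=\lceil2/\eta\rceil$ and $V=(2s|M|^2)^{T+1}$. Choose $c$ such that $s^c\ge38TV^2/\eta$ for all $s\ge2$.

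Let $|w|\ge n$. Extend $w$ to a length divisible by $n$, using fewer than $n$ symbols, and cut it into rows of length $n$. Call the instants $1,\dots,|w|$ \emph{active}. Divide the rows into $B\le1+|w|/(Tn)$ \emph{bands} of at most $T$ consecutive rows, and add the row $\square^n$ to the first band as row $0$.

Fix a band. For $i\in[0,n]$ let the vertex $v_i$ record, for each row $x$ of the band, the images of $x[1,i]$ and $x[i+1,n]$. For each row other than row $0$ it also records the state of $A$ at offset $i$ and, for the last row of $w$, whether $i$ is at most the last active offset. There are at most $V$ vertices. Join $v_{i-1}$ to $v_i$ by an edge labelled with the $i$-th letters of the rows.

Every walk from $v_0$ to $v_n$ in this graph spells new rows of a common length, and the recorded data are correct for these rows. This follows by forward induction for states and prefixes, and by backward induction for suffixes. The new rows begin and end in the same states as the old ones, the active instants form an initial segment, and row $0$ still consists of padding symbols.

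A vertex determines whether $A$ errs at the corresponding instant of any row except the first row of the band. Let its \emph{weight} be the number of these errors at active instants, minus $\phi$ times the number of its active instants. Weights lie between $-T$ and $T$. The weight of a walk is the sum of the weights of the vertices it enters. Let $W$ be the weight of $v_0v_1\cdots v_n$.

\smallskip\noindent
\emph{Claim: some walk of length $n_0$ from $v_0$ to $v_n$ has weight at least $Wn_0/n-8TV^2$.}
Erase loops between consecutive first visits of vertices. This splits the given walk into simple cycles and a walk of length $e\le V^2$ that still visits every vertex. Let $\mu$ be the largest mean weight of one of these cycles. Then $W\le\mu n+2TV^2$.

The greatest common divisor $g\le V$ of the cycle lengths divides $n-e$ and $n-n_0$, and hence $n_0-e$. By Schur's bound for the Frobenius problem \cite{Brauer}, every multiple of $g$ that is at least $V^2$ is a sum of cycle lengths, with repetitions. Insert copies of the best cycle into the short walk until between $V^2$ and $V^2+V$ steps are missing to length $n_0$, and fill the rest with suitable cycles. The resulting weight is at least $\mu n_0-6TV^2$, which proves the claim.

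\smallskip
Apply the claim to each band, concatenate the new rows, and stop after the last active instant. The resulting stream has length at least $n_0$. Since $\fr(A,n_0)=\phi$, the new weights sum to at most $1$. So the old weights sum to at most $9TV^2Bn/n_0\le18TV^2|w|/n_0$. The weights ignore instant $0$ and the errors in $B-1$ rows. Altogether $A$ makes at most $(\phi+1/T+19TV^2/n_0)|w|\le(\phi+\eta)|w|$ errors on $w$.
\end{proof}

The second lemma changes the residue of the window size at a cost of $\Oh(\log\log n)$ bits.

\begin{lemma}\label{lem:shift}
Let $\eta>0$ and let $d\ge0$ be a multiple of $\omega$. For all $\phi\in[0,1]$ and all large $n$,
\[
\Det_L(n,\phi+\eta)\le\Det_L(n+d,\phi)+\Oh(\log\log n).
\]
\end{lemma}

\begin{proof}
Assume $\eta\le1/2$. It suffices to reach the failure ratio $\phi+\Oh(\eta)$. Let $C\ge\omega+2d/\eta$ be a multiple of $\omega$, and let $\gamma=\eta^2/C$. Write $\{x\}$ for the fractional part of $x$.

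We first find a prime $p\in\Oh(\log n)$ and a multiple $\alpha$ of $1/p$ with
\[
|\alpha|\le\gamma\qquad\text{and}\qquad\beta:=\{n\alpha\}\in[\eta/2,\eta].
\]
Let $H=\lceil1/\eta\rceil$ and $J=\lceil H/\gamma\rceil$. The product of all numbers $in+j$ with $1\le i\le H$ and $|j|\le J$ is positive and polynomial in $n$. By Chebyshev's estimate some prime $p\in\Oh(\log n)$ divides none of them. By Dirichlet's approximation theorem there are $i\in[1,H]$ and $e$ with $in\equiv e\pmod p$ and $|e|\le\eta p$. The choice of $p$ gives $|e|>J$. Then $\alpha=\mathrm{sign}(e)\lfloor\eta p/|e|\rfloor\, i/p$ has the required properties.

The \emph{level} of an integer $t$ is $k(t)=\lfloor\{t\alpha\}/\beta\rfloor\le2/\eta$. Call $t$ \emph{good} if $\{t\alpha\}\ge\beta$ and $k$ is constant on each of the intervals $[t-C,t+C]$ and $[t-n-C,t-n+C]$. For good $t$ we have $k(t)=k(t-n)+1$. Over a period of length $p$, the value $\{t\alpha\}$ runs through all multiples of $1/p$ in $[0,1)$. The level can change on $[t-C,t+C]$ only if $\{t\alpha\}$ is within $C|\alpha|$, on the circle, of one of the at most $3/\eta$ points $0,\beta,2\beta,\dots$ in $[0,1)$. As $1/p\le|\alpha|\le\gamma$, all but a fraction $\Oh(\eta)$ of each period is good.

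Let $A$ be a DFA with $\fr(A,n+d)\le\phi$. The new automaton cuts the stream into chunks of length $C$. The chunk between the instants $t$ and $t+C$ is passed on to $A$ symbol by symbol if $k(t)=k(t+C)$. Otherwise it is replaced by a word of length $C+d(k(t+C)-k(t))\ge\omega$ with the same image, which exists by \eqref{eq:omega}. The output is that of $A$. Besides the state of $A$, this needs only $t\bmod pC$ and an element of $M$.

At a good instant $t$, the automaton $A$ has read exactly $t+dk(t)$ symbols. If $t\ge n$, the real window corresponds to a factor of length $n+d(k(t)-k(t-n))=n+d$ of the modified stream, and both have the same image. If $t<n-C$, the two windows also have the same image, because their paddings have congruent lengths of at least $\omega$. So, with at most $C$ exceptions, the errors at good instants correspond injectively to errors of $A$ for window size $n+d$. On a stream of length $m\ge n$ there are thus at most $\phi(m+C+d+1)+\Oh(\eta)m+p+C$ errors.
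\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The lower bounds hold by the definition of the thresholds. The linear upper bound is trivial, and the logarithmic one is Theorem~\ref{thm:threshold}(2). Let $\eta>0$ and take $c$ from Lemma~\ref{lem:pump}.

Suppose that $\Det_L(n,\phi)\in o(\log n)$. In each residue class modulo $\omega$ choose an $n_0$ and a DFA $A$ with at most $s$ states, where $s\ge2$, $s^c\le n_0$ and $\fr(A,n_0)\le\phi$. Let $P=\omega\cdot(s^c)!$. For each large $n$ in this class there is a multiple $d\in[0,P-1]$ of $\omega$ with $n+d\equiv n_0\pmod P$. Lemma~\ref{lem:pump} gives $\fr(A,n+d)\le\phi+\eta$. Only finitely many $d$ occur, so Lemma~\ref{lem:shift} gives $\Det_L(n,\phi+2\eta)\in\Oh(\log\log n)$. This proves the upper bound above $\plog$.

Now suppose that $\Det_L(n,\phi)\in o(\log\log n)$, and put $P=(s^c)!$. Since $\log\log(2P)\in\Oh(\log s)$, there is an $s\ge2$ such that $\Det_L(n_0,\phi)\le\log s$ for all $n_0\in[P,2P-1]$. Every $n\ge2P$ is congruent modulo $P$ to one of these $n_0$. Lemma~\ref{lem:pump} yields $\Det_L(n,\phi+\eta)\le\log s$. This proves the upper bound above $\pll$.
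\end{proof}

\section{Lower bounds}

In this section we prove Theorem~\ref{thm:examples}, including the upper bounds that belong to the two examples.

\subsection{A doubly logarithmic deterministic bound}

Let $m=n-1\ge2$. Write the stream as $x_1x_2\cdots$, with $x_t=0$ for $t\le0$. The window at instant $t$ lies in $L_1$ if and only if
\[
x_{t-m}=x_t\qquad\text{and}\qquad x_{t-m+1}=1 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:examples}(1)]
Let $m=s!$ and let $A$ be a DFA with at most $s$ states. Define a stream by letting $x_{t+1}$ be the negation of the output of $A$ at instant $t$. Each state of this run determines the next one, so the stream is ultimately periodic with a period dividing $m$. For large $t$ the correct answer is therefore $x_{t-m+1}=x_{t+1}$, and $A$ errs. Hence $\fr(A,n)=1$. So for $\phi<1$ and these $n$ we have $\Det_{L_1}(n,\phi)>\log s\in\Omega(\log\log n)$.

For the upper bound let $n$ be large, and choose a prime $p\in\Oh(\log n)$ that does not divide $m(m-1)$. Let $S\subseteq\mathbb Z_p$ be a maximal set in which no two elements differ by $1$, $m-1$ or $m$. Then $|S|\ge p/7$. The algorithm ignores the input symbols and accepts at instant $t$ if and only if $t\bmod p\in S$.

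Suppose that it accepts at $t\ge1$. Then it rejects at $t-1$, $t+1$, $t+m-1$ and $t+m$. Assume that all five answers are wrong. The errors at $t-1$ and $t+m-1$ give $x_{t-m}=x_t=1$. The error at $t$ then gives $x_{t-m+1}=0$, and the error at $t+1$ gives $x_{t+1}=0$. But the error at $t+m$ gives $x_{t+1}=1$, a contradiction.

So on a stream $w$ at least $(|w|-m)/35-\Oh(p)$ answers are correct. Also, at least $m/2-1$ answers are correct, because the first $m$ windows are not in $L_1$. The larger of the two bounds is at least $|w|/37-\Oh(p)$. The failure ratio is thus at most $36/37+o(1)$.
\end{proof}

\subsection{A doubly logarithmic randomized bound}

\begin{lemma}\label{lem:quarter}
For $\phi>1/4$ we have $\Det_{L_2}(n,\phi)\in\Oh(\log n)$.
\end{lemma}

\begin{proof}
Call an instant \emph{open} if its window lies in $\{0,1\}^+\#^+$. Two counters suffice to recognize open instants, and at all other instants we reject. Cut the stream into pieces of length $\lceil n/N\rceil$ for a large constant $N$, and store a majority bit for each of the last $N+2$ pieces. At an open instant we output the bit of the piece in which the window begins.

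Consider a stream of length $m\ge n$. An open window begins with a bit and ends with $\#$, so there are at most $m/2$ open instants. They form at most $m/n$ intervals, one for each maximal factor in $\{0,1\}^+\#^+$ of length at least $n$. In each interval at most half of the answers are wrong, apart from those belonging to two incomplete pieces. So there are at most $m/4+2\lceil n/N\rceil m/n$ errors.
\end{proof}

For the lower bound we construct a word $x$ that contradicts almost all the predictions that the automaton makes after reading $x$. Let $\|\cdot\|$ denote the $\ell_1$-norm of a row vector and the largest $\ell_1$-norm of a row of a matrix. Multiplication by a stochastic matrix does not increase these norms.

\begin{lemma}\label{lem:period}
Let $A,B$ be stochastic $s\times s$ matrices, let $\gamma>0$, and put $J(\gamma)=\lceil s/\gamma\rceil^{2s^2}$. There is a $p\in[1,J(\gamma)]$ such that $\|A^{m+p}-A^m\|\le\gamma$ and $\|B^{m+p}-B^m\|\le\gamma$ for all $m\ge J(\gamma)$.
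\end{lemma}

\begin{proof}
By the pigeonhole principle, two of the pairs $(A^i,B^i)$ with $0\le i\le J(\gamma)$ agree up to $\gamma/s$ in every entry. Multiply by further powers of $A$ and $B$.
\end{proof}

\begin{proposition}\label{prop:brouwer}
For every $\eta>0$ there is a constant $C$ with the following property. If $R$ is a probabilistic automaton with $s\ge2$ states and $n\ge2^{s^C}$, then $\fr(R,n)\ge1/2-\eta$ for the language $L_2$.
\end{proposition}

\begin{proof}
Let $P_w$ be the transition matrix of a word $w$, let $\pi(w)$ be the state distribution after $w$, and let $f$ be the indicator vector of the accepting states. We use streams $x\#^{n-1}$ with $x\in\{0,1\}^n$. At instant $n+t$, where $1\le t<n$, the correct answer is the bit $x_{t+1}$, and $R$ accepts with probability $\pi(x)P_\#^tf$.

\smallskip\noindent
\emph{Patterns.}
Choose distributions $\pi_1,\dots,\pi_K$ with $K\le2^{\mathrm{poly}(s)}$ such that every distribution has distance less than $1/20$ from one of them. Put
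\[
\gamma=\frac1{240K},\quad J=J(\gamma),\quad E=\Bigl\lceil\frac{(K+2)J}\eta\Bigr\rceil,\quad E'=E-(K+1)J,\quad J'=J\Bigl(\frac1{20E}\Bigr),
\]
where we may assume $\eta<1$. Let $p\le J'$ be given by Lemma~\ref{lem:period} for $P_\#$ and precision $1/(20E)$. All these integers are at most $2^{\mathrm{poly}(s)}$. The word $x$ will consist of $N=\lfloor n/(Ep)\rfloor$ \emph{columns} of length $Ep$, followed by zeros.

For $c\in[1,N]$ and $i\in[1,K]$ define $w_{c,i}\in\{0,1\}^p$ as follows. For $r\in[0,p-1]$, its $(r+1)$-th letter is $1$ if and only if $\pi_iP_\#^{(c-1)Ep+r}f<1/2$. Suppose that $c>J'$ and $\|\pi(x)-\pi_i\|\le1/10$. For $t=(c-1)Ep+ap+r$ with $0\le a<E$ we then have
\[
\bigl|\pi(x)P_\#^tf-\pi_iP_\#^{(c-1)Ep+r}f\bigr|\le\frac1{10}+\frac1{20}<\frac16 .
\]
Consequently:
\begin{enumerate}
\item[$(*)$] if position $t+1$ of $x$ lies in a copy of $w_{c,i}$ in column $c$ that starts at an offset divisible by $p$, then $R$ fails at instant $n+t$.
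\end{enumerate}

\smallskip\noindent
\emph{A nearly continuous family of words.}
For $e\in[0,E']$ consider the word
\[
X(c,i,e)=(0^p)^{E-KJ-e}\;w_{c,1}^J\cdots w_{c,i-1}^J\;w_{c,i}^{J+e}\;w_{c,i+1}^J\cdots w_{c,K}^J
\]
of length $Ep$. For $e=0$ it does not depend on $i$. Let $p_{c,i}\le J$ be given by Lemma~\ref{lem:period} for the matrices of $0^p$ and $w_{c,i}$ and precision $\gamma$. All exponents in $X(c,i,e)$ are at least $J$. So changing $e$ by $p_{c,i}$ changes the transition matrix by at most $2\gamma$.

Let $\Delta$ be the simplex of distributions on $[1,K]$. For $\theta\in\Delta$ put $b_i=N(\theta_1+\dots+\theta_i)$ for $i\in[0,K]$, and
\[
\lambda_c=\min\bigl(1,\min_i|c-b_i|\bigr).
\]
We define a word $x(\theta)$. If $\lambda_c=0$, its column $c$ is $X(c,1,0)$. Otherwise there is a unique $i$ with $b_{i-1}<c<b_i$, and in particular $\theta_i>0$. Then column $c$ is $X(c,i,e)$, where $e$ is the largest multiple of $p_{c,i}$ not exceeding $\lambda_cE'$.

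If $\theta'$ lies in a sufficiently small neighborhood of $\theta$, then $x(\theta')$ and $x(\theta)$ differ only in the at most $6K$ columns within distance $1$ of some $b_i$. In each of these, $e$ changes by at most one step $p_{c,i}$. Hence
\[
\|\pi(x(\theta'))-\pi(x(\theta))\|\le12K\gamma=1/20 .
\]
Cover $\Delta$ by finitely many such neighborhoods, and average the values at their centers with a subordinate partition of unity. This gives a continuous map $\tilde\pi$ from $\Delta$ to the state distributions with $\|\tilde\pi(\theta)-\pi(x(\theta))\|\le1/20$ for all $\theta$.

\smallskip\noindent
\emph{The fixed point.}
Map $\theta$ to the point of $\Delta$ whose coordinates are proportional to $\max(0,\,1/20-\|\tilde\pi(\theta)-\pi_i\|)$. This map is well defined and continuous, so by Brouwer's theorem it has a fixed point $\theta$. Let $x=x(\theta)$. Then $\theta_i>0$ implies $\|\pi(x)-\pi_i\|\le1/10$.

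All but at most $2K+2+J'$ columns satisfy $c>J'$ and $\lambda_c=1$. Such a column contains at least $E'\ge(1-\eta)E$ copies of a pattern $w_{c,i}$ with $\theta_i>0$, and $(*)$ applies to them. For large $C$ we have $(2K+3+J')Ep\le\eta n$. So $R$ fails at no fewer than $(1-2\eta)n$ of the $2n$ instants of $x\#^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(2)]
Let $\phi<1/2$. By Proposition~\ref{prop:brouwer} with $\eta<1/2-\phi$, an automaton with $s\ge2$ states and failure ratio at most $\phi$ satisfies $n<2^{s^C}$. Thus $\Ran_{L_2}(n,\phi)\in\Omega(\log\log n)$. Theorem~\ref{thm:threshold}(3) now implies $2\plin\ge1/2$, and Lemma~\ref{lem:quarter} gives $\plin\le1/4$.
\end{proof}

\end{document}
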